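# Euler's theorem with convex and supermodular weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Ji's weighted forms of Euler's theorem say that certain statistics have the same sum over the partitions of $n$ into distinct parts and into odd parts. We prove that, for every $n$, the odd-part statistic *majorizes* the distinct-part statistic. Thus each identity is the linear case of an inequality valid for all convex weights, and we determine all cases of equality. This follows from a two-variable inequality for arbitrary supermodular weights, which also contains two classical theorems of Fine. We also determine all polynomial weights for which the two-variable sums always agree.

## 1. Introduction

Let $\mathcal D_n$ and $\mathcal O_n$ be the sets of partitions of $n$ into distinct parts and into odd parts. Write $l(\mu)$ for the number of parts and $r(\mu)=\mu_1-l(\mu)$ for the rank. Put $\varepsilon(\mu)=1$ if $r(\mu)$ is odd and $\varepsilon(\mu)=0$ otherwise.

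### Known results

The main theorems of Chen and Ji [7, Theorems 2.3 and 2.4] are

$$\sum_{\mu\in\mathcal D_n}\bigl(l(\mu)+\mu_1+\varepsilon(\mu)\bigr)=\sum_{\lambda\in\mathcal O_n}2l(\lambda),\tag{1}$$

$$\sum_{\mu\in\mathcal D_n}\bigl(l(\mu)+\varepsilon(\mu)\bigr)=\sum_{\lambda\in\mathcal O_n}\Bigl(l(\lambda)-\frac{\lambda_1-1}{2}\Bigr).\tag{2}$$

They are combinatorial forms of two sum-of-tails identities of Ramanujan.

For $\mu\in\mathcal D_n$ and $\lambda\in\mathcal O_n$ define

$$(x_\mu,y_\mu)=\Bigl(\mu_1,\ \Bigl\lfloor \frac{r(\mu)}2\Bigr\rfloor\Bigr),\qquad (X_\lambda,Y_\lambda)=\Bigl(l(\lambda)+\frac{\lambda_1-1}2,\ \frac{\lambda_1-1}2\Bigr).$$

The empty partition is assigned $(0,0)$. We use two theorems of Fine [9]. They follow from Sylvester's bijection and the iterated Dyson map, respectively (see [7, §2]).

- **(F1)** $x$ on $\mathcal D_n$ and $X$ on $\mathcal O_n$ are equidistributed.
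- **(F2)** $y$ on $\mathcal D_n$ and $Y$ on $\mathcal O_n$ are equidistributed.

The weights in (1) and (2) are $2(x-y)$ and $x-2y$ on the left, and $2(X-Y)$ and $X-2Y$ on the right. So (F1) and (F2) give (1) and (2). They do not control nonlinear functions of these weights, because the *joint* distributions differ.

Bessenrodt [4] and Chen, Gao, Ji and Li [6] gave multivariate refinements of Euler's theorem, but these do not track the rank. Ramanujan's identities have been placed in parametric families of $q$-series identities [1, 2, 8, 10]. Inequalities between $\mathcal D_n$ and $\mathcal O_n$ are known for the totals of other statistics, such as hook counts [3]. To my knowledge, none of this work compares the two joint distributions above, or the distributions of the weights in (1) and (2) beyond their means.

### New results

Call $\Phi:\mathbb Z^2\to\mathbb R$ *supermodular* if, for all $a$ and $j$,

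$$\square\Phi(a,j):=\Phi(a+1,j+1)-\Phi(a+1,j)-\Phi(a,j+1)+\Phi(a,j)\ge0 .$$

**Theorem 1.** Let $n\ge1$.

(a) For all integers $a,j\ge0$,

$$\#\{\mu\in\mathcal D_n:\ \mu_1\le a,\ r(\mu)\le 2j+1\}\ \ge\ \#\{\lambda\in\mathcal O_n:\ \lambda_1+2l(\lambda)\le 2a+1,\ \lambda_1\le 2j+1\}.$$

(b) For every supermodular $\Phi$,

$$\sum_{\mu\in\mathcal D_n}\Phi(x_\mu,y_\mu)\ \ge\ \sum_{\lambda\in\mathcal O_n}\Phi(X_\lambda,Y_\lambda).\tag{3}$$

Taking $\Phi=\pm(f(x)+g(y))$ returns (F1), (F2) and all four weighted forms in [7, §2].

For $n=3$, inequality (3) reads $\square\Phi(2,0)\ge0$. Hence the supermodular functions are the largest translation-invariant class of weights for which (3) holds.

**Theorem 2.** For every $n\ge1$ and every convex $f:\mathbb R\to\mathbb R$,

$$\sum_{\mu\in\mathcal D_n}f\bigl(l(\mu)+\mu_1+\varepsilon(\mu)\bigr)\le\sum_{\lambda\in\mathcal O_n}f\bigl(2l(\lambda)\bigr),\tag{4}$$

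$$\sum_{\mu\in\mathcal D_n}f\bigl(l(\mu)+\varepsilon(\mu)\bigr)\le\sum_{\lambda\in\mathcal O_n}f\Bigl(l(\lambda)-\frac{\lambda_1-1}2\Bigr).\tag{5}$$

In each case, equality holds if and only if $f$ is affine on the smallest interval containing the arguments on the right.

The identities (1) and (2) are the cases $f(u)=\pm u$. For $n\ge 3$, the choice $f(u)=|u|^k$ gives a strict inequality for every real $k>1$. For example, when $n=7$ the arguments in (4) are $8,8,8,8,6$ on the left and $14,10,6,6,2$ on the right.

The last theorem shows that the passage to inequalities is unavoidable in higher degree.

**Theorem 3.** A polynomial $\Phi\in\mathbb R[x,y]$ gives equality in (3) for all $n$ if and only if $\Phi=f(x)+g(y)$ for some polynomials $f$ and $g$. No supermodularity is assumed here.

### Method and credit

Let $D_n(a,j)$ count the $\mu\in\mathcal D_n$ with $x_\mu\le a$ and $y_\mu\le j$. Let $O_n(a,j)$ count the $\lambda\in\mathcal O_n$ with $X_\lambda\le a$ and $Y_\lambda\le j$. These are the two sides of Theorem 1(a). We prove

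$$O_n(a,j)\ \le\ \dim (R_{a,j})_n\ \le\ D_n(a,j),\tag{6}$$

where $R_{a,j}$ is a subalgebra of the cohomology ring of a Lagrangian Grassmannian. No geometry is needed.

The left inequality comes from a monomial basis modelled on the Chari–Pressley basis of $\mathfrak{sl}_2$ Weyl modules [5].

The right inequality is in fact an equality. It is equivalent to a Lagrangian analogue of a conjecture of Reiner and Tudose, posed in [11, Conjecture 1.4] and recently proved by Xiong [13]. I claim no priority for it, but Section 4 gives a short, complete proof of the direction needed here.

The passage from (a) to (b) in Theorem 1 is the standard argument for the concordance order [12].

## 2. The rings

Write $H(V)$ for the Hilbert series in $q$ of a graded vector space $V$. Inequalities between series are coefficientwise.

Let $\Gamma=\mathbb Q[p_1,p_3,p_5,\dots]$ with $\deg p_k=k$. Define $e_m\in\Gamma$ by

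$$E(z)=\sum_{m\ge0}e_mz^m=\exp\Bigl(\sum_{k\text{ odd}}\frac{p_kz^k}{k}\Bigr),$$

and put $e_m=0$ for $m<0$. Then

$$E(z)E(-z)=1,\qquad me_m=\sum_{k\text{ odd}}p_ke_{m-k}.\tag{7}$$

For $a\ge0$ put $I_a=(e_m:m>a)$ and $R_a=\Gamma/I_a$, so that $R_0=\mathbb Q$. Let $R_{a,j}\subseteq R_a$ be the subalgebra generated by $p_1,p_3,\dots,p_{2j+1}$. Write $u\mapsto\bar u$ for the projection $R_a\to R_{a-1}$.

**Lemma 4.** We have $H(R_a)=\prod_{i=1}^a(1+q^i)$. For $a\ge1$, multiplication by $e_a$ gives an exact sequence

$$0\to R_{a-1}\xrightarrow{\ e_a\ }R_a\to R_{a-1}\to0.$$

In particular, for $u\in R_a$ we have $e_au=0$ if and only if $\bar u=0$.

*Proof.* The coefficient of $z^{2a}$ in $E(z)E(-z)=1$ shows that $e_a^2\in I_a$. So multiplication by $e_a$ is a well-defined surjection $R_{a-1}\to I_{a-1}/I_a$. By induction on $a$,

$$H(I_{a-1}/I_a)\le q^aH(R_{a-1})\le q^a\prod_{i=1}^{a-1}(1+q^i).$$

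Summing over $a\ge1$ and adding $1$ gives $H(\Gamma)\le\prod_{i\ge1}(1+q^i)$. By Euler's theorem this is an equality. Hence every inequality above is an equality, and each surjection is bijective. ∎

## 3. The lower bound

**Proposition 5.** The monomials $p_\lambda=p_{\lambda_1}p_{\lambda_2}\cdots$, where $\lambda$ has odd parts and $X_\lambda\le a$, form a basis of $R_a$.

*Proof.* By (F1) and Lemma 4, the number of these monomials of degree $n$ is $\dim(R_a)_n$. It therefore suffices to show that they span.

The ring $\Gamma$ is the ring of symmetric functions modulo the even power sums, and $e_m$ is the image of the $m$th elementary symmetric function. Hence $R_a=\Lambda/K$, where $\Lambda=\mathbb Q[t_1,\dots,t_a]^{S_a}$ and $K$ is generated by the even power sums. Note that $K$ contains $h(t_1^2,\dots,t_a^2)$ for every symmetric polynomial $h$ without constant term.

For $0\le k\le a$ let $G_k=\mathbb Q[z_1,\dots,z_a]^{S_k\times S_{a-k}}$. For $g\in G_k$ put

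$$[g]_k=\sum_{|S|=k}\Bigl(\prod_{i\in S}t_i\Bigr)\,g\bigl((t_i^2)_{i\in S},\,(t_i^2)_{i\notin S}\bigr),$$

where $S$ runs over subsets of $\{1,\dots,a\}$. Sorting monomials by the set of variables with odd exponent gives $\Lambda=\bigoplus_k[G_k]_k$.

Let $J_k\subset G_k$ be the ideal generated by the fully symmetric polynomials without constant term. Then $[J_k]_k\subseteq K$. Modulo $J_k$ we have

$$e_i(z_{k+1},\dots,z_a)\equiv(-1)^ih_i(z_1,\dots,z_k),$$

where $e_i$ and $h_i$ denote the elementary and complete symmetric polynomials. It follows that $G_k/J_k$ is spanned by the Schur polynomials $s_\kappa(z_1,\dots,z_k)$, and that $h_i(z_1,\dots,z_k)\equiv0$ for $i>a-k$. By the Jacobi–Trudi formula, $s_\kappa\equiv0$ whenever $\kappa_1>a-k$.

The remaining $s_\kappa$ have degree at most $a-k$ in each variable. So $G_k/J_k$ is spanned by the monomial symmetric polynomials $m_\kappa(z_1,\dots,z_k)$ with $a-k\ge\kappa_1\ge\dots\ge\kappa_k\ge0$.

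For such $\kappa$ put $\lambda=(2\kappa_1+1,\dots,2\kappa_k+1)$. Then $[m_\kappa]_k=m_\lambda(t_1,\dots,t_a)$ and $X_\lambda\le a$. Expanding the product $p_\lambda$ gives a positive multiple of $m_\lambda$ plus monomials involving fewer than $k$ variables. The sum of these extra monomials lies in $\bigoplus_{i<k}[G_i]_i$. By induction on $k$, the image of $[G_k]_k$ in $R_a$ lies in the span of the stated monomials. ∎

If $X_\lambda\le a$ and $Y_\lambda\le j$, then the basis element $p_\lambda$ lies in $R_{a,j}$. This proves the left inequality in (6).

## 4. The upper bound

For $i\ge0$ let $\partial_i$ be the derivation of $\Gamma$ with $\partial_ip_k=kp_{k+2i}$. Applying it to $E(z)$ and then using (7) gives

$$\partial_ie_m=\sum_{k\text{ odd}}p_{k+2i}\,e_{m-k}=(m+2i)e_{m+2i}-\sum_{k\text{ odd},\ k<2i}p_k\,e_{m+2i-k}.\tag{8}$$

Thus $\partial_0e_m=me_m$, and $\partial_ie_m\in I_m$ for $i\ge1$. So every $\partial_i$ acts on every $R_a$. Since $\partial_i$ raises degree by $2i$, only finitely many of them are nonzero on $R_a$.

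Let $\Omega$ be the exterior algebra over $\mathbb Q$ on symbols $\theta_0,\theta_1,\dots$. For $u\in R_a$ put

$$du=\sum_i(\partial_iu)\,\theta_i\in R_a\otimes\Omega.$$

The map $d$ commutes with the projections $R_a\to R_{a-1}$. By (8),

$$d(e_au)=e_a(du+au\,\theta_0)\quad\text{in }R_a\otimes\Omega.\tag{9}$$

For $j\ge0$ let $\omega_j=dp_1\wedge dp_3\wedge\dots\wedge dp_{2j+1}$, and define

$$\begin{aligned}
A_a(j,s)&=\{u\in R_a:(du+su\,\theta_0)\wedge\omega_j=0\}\qquad(s=0,1,2,\dots),\\
A_a(j,\infty)&=\{u\in R_a:u\,\theta_0\wedge\omega_j=0\},\\
B_a(j)&=\{u\in R_a:u\,\omega_j=0\}.
\end{aligned}$$

These subspaces are graded, because their equations are homogeneous when $\theta_i$ is given weight $-2i$.

Let $T_a(r)$ be the generating function for partitions into distinct parts at most $a$ that have at least $a-r$ parts. Then $T_a(-1)=0$, $T_0(r)=1$ for $r\ge0$, and

$$T_a(r)=q^aT_{a-1}(r)+T_{a-1}(r-1).\tag{10}$$

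**Lemma 6.** For $a,j\ge0$ and $s\in\{1,2,\dots,\infty\}$,

$$H(A_a(j,s))\le T_a(2j+1),\qquad H(B_a(j))\le T_a(2j).$$

*Proof.* We use induction on $a$; the case $a=0$ is clear. For $a\ge1$ we bound the kernel and the image of $u\mapsto\bar u$ on each space.

*Kernels.* By Lemma 4, an element with $\bar u=0$ is $e_av$ for a unique $v\in R_{a-1}$. By Lemma 4 and (9),

$$e_av\in A_a(j,s)\iff v\in A_{a-1}(j,s+a),\qquad e_av\in B_a(j)\iff v\in B_{a-1}(j).\tag{11}$$

This also holds for $s=0$.

*Images.* Let $\iota$ and $\iota'$ be the $R_a$-linear antiderivations (contractions) of $R_a\otimes\Omega$ with $\iota\theta_i=e_{a-2i}$ and $\iota'\theta_i=e_{a-1-2i}$. By (8), in $R_a$ we have

$$\iota(dp_{2h+1})=(2h+1)\,\partial_he_{a+1}=0,\qquad
\iota'(dp_{2h+1})=(2h+1)\,\partial_he_a=\begin{cases}ae_a,&h=0,\\0,&h\ge1.\end{cases}$$

In particular, the derivation $\iota\circ d$ vanishes on the generators of $R_a$, and hence on all of $R_a$.

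Let $u\in A_a(j,s)$. Applying $\iota$ to its defining equation gives $se_au\,\omega_j=0$, or $e_au\,\omega_j=0$ if $s=\infty$. Since $s\neq0$, Lemma 4 gives $\bar u\in B_{a-1}(j)$.

Now let $u\in B_a(j)$. Applying $\iota'$ to $u\,\omega_j=0$ and using Lemma 4 gives

$$\bar u\;dp_3\wedge\dots\wedge dp_{2j+1}=0\quad\text{in }R_{a-1}\otimes\Omega.$$

If $j=0$, this says that $\bar u=0$. If $j\ge1$, apply the $R_{a-1}$-algebra endomorphism $\theta_i\mapsto\theta_{i+1}$. It sends $dp_{k+2}$ to $\frac{k+2}{k}(dp_k-kp_k\theta_0)$. Multiplying the result by $\theta_0$ gives $\bar u\,\theta_0\wedge\omega_{j-1}=0$, that is, $\bar u\in A_{a-1}(j-1,\infty)$.

The induction hypothesis now gives

$$H(A_a(j,s))\le q^aT_{a-1}(2j+1)+T_{a-1}(2j),$$
$$H(B_a(j))\le q^aT_{a-1}(2j)+T_{a-1}(2j-1).$$

By (10), these are the required bounds. ∎

If $u\in R_{a,j}$, then $du$ is an $R_a$-linear combination of $dp_1,\dots,dp_{2j+1}$. Hence $R_{a,j}\subseteq A_a(j,0)$. By (11), the kernel of $R_{a,j}\to R_{a-1,j}$ lies in $e_aA_{a-1}(j,a)$. Lemma 6 therefore gives

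$$H(R_{a,j})\le1+\sum_{b=1}^aq^b\,T_{b-1}(2j+1).$$

A partition into distinct parts with largest part $b$ has rank at most $2j+1$ exactly when it has at least $(b-1)-(2j+1)$ other parts. So the right side equals $\sum_nD_n(a,j)q^n$. This proves the right inequality in (6), and with it Theorem 1(a).

## 5. Supermodular and convex weights

Put $\delta(a,j)=D_n(a,j)-O_n(a,j)$, which is nonnegative by Theorem 1(a).

*Proof of Theorem 1(b).* All four statistics lie in $[0,n]$. For $0\le x,y\le n$, telescoping gives

$$\Phi(x,y)=\Phi(x,n)+\Phi(n,y)-\Phi(n,n)+\sum_{a=x}^{n-1}\sum_{j=y}^{n-1}\square\Phi(a,j).$$

By (F1) and (F2), the first three terms have the same sum over $\mathcal D_n$ as over $\mathcal O_n$. Hence

$$\sum_{\mu\in\mathcal D_n}\Phi(x_\mu,y_\mu)-\sum_{\lambda\in\mathcal O_n}\Phi(X_\lambda,Y_\lambda)=\sum_{0\le a,j<n}\delta(a,j)\,\square\Phi(a,j)\ \ge0.\tag{12}$$

∎

*Proof of Theorem 2.* After rescaling the argument of $f$ in (4), both inequalities are instances of (3) with $\Phi(x,y)=-f(x-cy)$, where $c=1$ or $c=2$. With $k=a-cj$,

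$$\square\Phi(a,j)=\bigl(f(k+1)-f(k)\bigr)-\bigl(f(k-c+1)-f(k-c)\bigr).$$

By convexity this is nonnegative, and it vanishes only if $f$ is affine on $[k-c,k+1]$. This proves (4) and (5).

Let $I$ be the smallest interval containing all the values $X_\lambda-cY_\lambda$. Applying the inequality to the convex function $\operatorname{dist}(\cdot,I)$ shows that all the values $x_\mu-cy_\mu$ lie in $I$ too. So if $f$ is affine on $I$, equality follows from (1) or (2).

Conversely, suppose that equality holds. For $n\le2$ the interval $I$ is a point, so assume $n\ge3$ and put $m=\lfloor(n-1)/2\rfloor\ge1$. We identify the extreme partitions.

- The first statistic equals $n$ only for $\mu=(n)$, with point $(n,m)$, and for $\lambda=(1^n)$, with point $(n,0)$.
- The largest value of $Y$ is $m$. It is attained only by $\lambda=(n)$ or $\lambda=(n-1,1)$, according to the parity of $n$, with point $(n-m,m)$. By (F2), $\mu=(n)$ is the only partition with $y_\mu\ge m$.

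Together with (F1) and (F2), this shows that $\delta=1$ at each of the cells

$$(n-1,0),\ (n-1,1),\ \dots,\ (n-1,m-1),\ (n-2,m-1),\ \dots,\ (n-m,m-1).$$

(For $m=1$ the list is the single cell $(n-1,0)$.) By (12), $f$ is affine on $[k-c,k+1]$ for each of these cells. Along the list, $k$ decreases by $c$ or by $1$ at each step, so consecutive intervals overlap in length at least $1$. Hence $f$ is affine on their union $[n-m-cm,\,n]$.

This union contains $I$, because $X_\lambda-cY_\lambda=l(\lambda)-(c-1)Y_\lambda$, with $n-2m\le l(\lambda)\le n$ and $0\le Y_\lambda\le m$. ∎

We record two further consequences.

**Truncated forms.** The functions $(x-y)\mathbf 1_{x\le a}$ and $-(x-y)\mathbf 1_{y\le j}$ are supermodular. So the error made in truncating (1) has a definite sign:

$$\sum_{\substack{\mu\in\mathcal D_n\\ \mu_1\le a}}\bigl(l(\mu)+\mu_1+\varepsilon(\mu)\bigr)\ge\sum_{\substack{\lambda\in\mathcal O_n\\ X_\lambda\le a}}2l(\lambda),$$

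$$\sum_{\substack{\mu\in\mathcal D_n\\ r(\mu)\le 2j+1}}\bigl(l(\mu)+\mu_1+\varepsilon(\mu)\bigr)\le\sum_{\substack{\lambda\in\mathcal O_n\\ \lambda_1\le 2j+1}}2l(\lambda).$$

The same holds for (2), using $x-2y$ in place of $x-y$.

**Random bijections.** For $n\ge3$, Theorem 2 shows that no bijection matches the weights in (1) term by term. However, by the Hardy–Littlewood–Pólya theorem, (4) means that a doubly stochastic matrix carries the right-hand weights to the left-hand weights. By Birkhoff's theorem there is then a random bijection $\varphi:\mathcal D_n\to\mathcal O_n$ such that

$$\mathbb E\bigl[2l(\varphi(\mu))\bigr]=l(\mu)+\mu_1+\varepsilon(\mu)\quad\text{for every }\mu\in\mathcal D_n.$$

The analogous statement holds for (2).

## 6. Proof of Theorem 3

Sufficiency is (F1) and (F2).

For necessity, let $q=e^{-\tau}$ and $L=\log(1/\tau)$, with $\tau\to0^+$. Choose a partition $\mu$ into distinct parts and a partition $\lambda$ into odd parts at random, with probabilities proportional to $q^{|\mu|}$ and $q^{|\lambda|}$. The two normalizing constants agree by Euler's theorem. Put

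$$w_\mu=x_\mu-2y_\mu=l(\mu)+\varepsilon(\mu),\qquad W_\lambda=X_\lambda-2Y_\lambda=l(\lambda)-Y_\lambda.$$

**Lemma 7.** The following limits hold in distribution, and moments of every order stay bounded:

$$\tau x_\mu/L\to1,\qquad \tau X_\lambda/L\to1,\qquad \tau w_\mu\to\log2,\qquad \tau W_\lambda\to Z.$$

Here $Z$ has mean $\log2$, and all its cumulants of order at least $2$ are positive.

*Proof.* The multiplicities of the parts $i$ in $\mu$ are independent Bernoulli variables with means $1/(e^{i\tau}+1)$. So $\tau\,\mathbb E\,l(\mu)\to\int_0^\infty du/(e^u+1)=\log2$, and the $m$th cumulant of $\tau l(\mu)$ is $O(\tau^{m-1})$. This gives the limit of $\tau w_\mu$.

The multiplicities of the odd parts $i$ in $\lambda$ are independent geometric variables, with $m$th cumulants $\sum_{h\ge1}h^{m-1}q^{ih}$. So the $m$th cumulant of $\tau l(\lambda)$ is

$$\tau\sum_{h\ge1}\frac{(h\tau)^{m-1}}{2\sinh h\tau}.$$

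For $m=1$ this is $L/2+O(1)$. For $m\ge2$ it tends to

$$\int_0^\infty\frac{u^{m-1}\,du}{2\sinh u}=(m-1)!\,(1-2^{-m})\zeta(m).$$

The limiting cumulant series has positive radius of convergence. Hence $\tau(l(\lambda)-\mathbb E\,l(\lambda))$ converges, with all moments, to a centred variable $Z_1$ with these cumulants.

Next, for $j\ge0$ we have $\mathbb P(Y_\lambda\le j)=\prod_{i>j}(1-q^{2i+1})$. Put $v=\tau j-L/2$. Uniformly in $j$,

$$\sigma:=\sum_{i>j}q^{2i+1}=\bigl(\tfrac12+o(1)\bigr)e^{-2v}.$$

So $\tau Y_\lambda-L/2$ converges to a variable $Z_2$ with distribution function $\exp(-e^{-2v}/2)$. The bounds $1-\sigma\le\mathbb P(Y_\lambda\le j)\le e^{-\sigma}$ give uniform exponential tails, so all moments converge. The variable $Z_2$ is a translate of half a standard Gumbel variable. Its $m$th cumulant for $m\ge2$ is therefore $(m-1)!\,2^{-m}\zeta(m)$.

It follows that $\tau X_\lambda-L$ has bounded moments. This gives the limit of $\tau X_\lambda/L$, and by (F1) that of $\tau x_\mu/L$.

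The parts larger than $\tau^{-1/2}$ contribute at most $\sum_{i>\tau^{-1/2}}i^{-2}=o(1)$ to the variance of $\tau l(\lambda)$. With probability tending to $1$, these same parts determine $Y_\lambda$. Hence the convergence to $(Z_1,Z_2)$ is joint, with $Z_1$ and $Z_2$ independent.

By (2), $\mathbb E\,\tau W_\lambda=\mathbb E\,\tau w_\mu\to\log2$. So $\tau W_\lambda$ converges to $Z=\log2+Z_1-(Z_2-\mathbb EZ_2)$. For $m\ge2$, the $m$th cumulant of $Z$ is

$$(m-1)!\,\zeta(m)\bigl(1-2^{-m}+(-2)^{-m}\bigr)>0.\qquad∎$$

Now suppose that $\Phi$ gives equality in (3) for all $n$. Write $\Phi$ as a polynomial in $x$ and $w=x-2y$. By (F1) and (F2), we may subtract multiples of $x^N$ and $(2y)^N=(x-w)^N$ without losing equality. For $N\ge1$, these two polynomials span $x^N$ and $x^{N-1}w$ modulo $w^2$. So we may assume that $w^2$ divides $\Phi$, and we must show that $\Phi=0$.

Suppose not. Let $N$ be the total degree of $\Phi$, and let $\gamma x^{N-k}w^k$ be its nonzero term of degree $N$ with the least $k$. Then $k\ge2$. By Lemma 7,

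$$\tau^NL^{k-N}\,\mathbb E\,\Phi(x_\mu,y_\mu)\to\gamma(\log2)^k,\qquad
\tau^NL^{k-N}\,\mathbb E\,\Phi(X_\lambda,Y_\lambda)\to\gamma\,\mathbb EZ^k.$$

Indeed, the other terms of degree $N$ contribute $O(1/L)$, and the terms of lower degree contribute $O(\tau L^N)$.

By hypothesis the two expectations are equal, so $\mathbb EZ^k=(\log2)^k$. But all cumulants of $Z$ are positive and $k\ge2$, so the moment–cumulant formula gives $\mathbb EZ^k>(\log 2)^k$. This contradiction proves Theorem 3. ∎
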